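\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{#1}}:}
\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}

\title{Comparison Principle for Hamilton-Jacobi-Bellman Equations via an Averaging Procedure}
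\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the comparison principle of Kraaij and Schlottke for Hamilton-Jacobi-Bellman equations with an unbounded and discontinuous cost functional. The hypotheses are unchanged.

The supersolution is replaced by a convex combination of its inf-convolutions, against which the subsolution can be tested directly. No optimal control is selected, and no sequence of maximizers has to be analysed.

The argument treats one and two penalization functions at the same time. It also covers admissible costs for which a step of the original proof does not apply.

\smallskip\noindent\textbf{MSC2020:} 49L25, 35F21
\end{abstract}

\section{Introduction and aim of this note}

This note concerns uniqueness of viscosity solutions to
\begin{equation}\label{eq:HJB}
u(x)-\lambda\,\cH(x,\nabla u(x))=h(x),\qquad x\in E\subseteq\bR^d,\tag{HJB}
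\end{equation}
where $\lambda>0$, $h$ is bounded and continuous, and no boundary condition is imposed. The Hamiltonian is built from an internal Hamiltonian $\Lambda$ and a cost $\cI$:
\begin{equation}\label{eq:H}
\cH(x,p)=\sup_{\theta\in\Theta}\left[\Lambda(x,p,\theta)-\cI(x,\theta)\right].
\end{equation}

Classical comparison results ask for a modulus of continuity for $\cH$ or for some form of coercivity \cite{BaCD97,Ba94}. Both can fail for Hamiltonians that come from large deviations of two-scale Markov processes. Kraaij and Schlottke \cite[Theorem 2.6]{KS} proved a comparison principle for this situation. They allow $\cI$ to be unbounded and discontinuous, and they require a continuity estimate for $\Lambda$ only over compact sets of controls. Our aim is a simpler proof of their theorem.

The proof in \cite{KS}, see also \cite[Chapter 6]{Sc21}, passes to two auxiliary operators, doubles the variables, and selects an optimal control at each maximizer. Its main task is to confine these controls to a compact set. For this, the continuity estimate is first applied to a second sequence of controls. The result is then bootstrapped, along a subsequence, into a second application of the estimate.

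Later work keeps the doubling of variables. Della Corte and Kraaij \cite{DCK23} allow costs that depend on $p$, but assume both the compactness of the relevant controls and the continuity estimate for $\Lambda-\cI$. The coupling method of \cite{DFKN24} treats integro-differential operators whose first-order part is semi-monotone. We know of no other proof under the hypotheses of \cite{KS}.

\heading{Sketch of the averaging argument}

For this sketch, let $E$ be compact, let $u$ be a subsolution and let $v$ be a bounded supersolution. For suitable penalizations $\Phi_n$ put
\[
v_n(x)=\min_y\,[v(y)+\Phi_n(x,y)]\le v(x).
\]
Let $y$ be a minimizer, $p=\nabla_x\Phi_n(x,y)$ and $q=-\nabla_y\Phi_n(x,y)$. The supersolution inequality reads $\cH(y,q)\le r$ with $r=(v(y)-h(y))/\lambda$. It bounds $\Lambda(y,q,\theta)$ for all controls at once, and the assumptions on $\Lambda$ carry this bound from $y$ to $x$:
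\begin{equation}\label{eq:intro}
\Lambda(x,p,\theta)\le r+\tfrac1n+\min\{\cI(y,\theta),B\}\qquad\text{for all }\theta\in\Theta,
\end{equation}
with $B$ independent of $n$ and $x$. Subtract $\cI(x,\theta)$ and take the supremum over $\theta$. This shows that $v_n$ is a supersolution up to an error $e_n(x)$ that is uniformly bounded and tends to zero for each fixed $x$.

As in Mazur's lemma, some convex combination of the $e_n$ is everywhere below a given $\delta>0$. Since $\cH$ is convex in $p$, the same combination of the $v_n$ is a supersolution up to $\delta$. It is a minimum of $C^1$ functions, so we can test $u$ against it and obtain $u\le v+\delta$.

\heading{Illustration in the context of an example}

The averaging step has a specific purpose. Let $E=[0,1]$, $\Theta=\{0\}\cup\{4^{-n}: n\ge1\}$ and
\begin{equation}\label{eq:example}
\Lambda(x,p,\theta)=(x+\min\{x,\theta\})|p|,\qquad
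\cI(x,\theta)=\begin{cases}\theta^{-2}|x-\theta|&\text{if }\theta>0,\\ 0&\text{if }\theta=0.\end{cases}
\end{equation}
All hypotheses of \cite{KS} hold, yet $\cH$ does not inherit the continuity estimate from $\Lambda$; see Appendix~\ref{app:example}. The reason is that the hypotheses control $\cI(y,\theta)-\cI(x,\theta)$ as $y\to x$ for \emph{fixed} $x$, whereas Step~4 in the proof of \cite[Proposition 3.4]{KS} needs such control while $x$ moves. Averaging lets us keep $x$ fixed, so we obtain the theorem as it is stated in \cite{KS}. When the control is uniform in $x$, this step can be omitted (Remark~\ref{rem:uniform}).

\heading{Summary and overview of the paper}

Inequality \eqref{eq:intro} replaces the selection of optimal controls, the proof of their compactness and the second use of the continuity estimate. We need neither the auxiliary operators nor the doubling lemma, and we prove continuity of $\cH$ without $\Gamma$-convergence or set-valued maps. Beyond elementary analysis, the only result we quote is the minimax theorem.

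Several ingredients are borrowed. Combining a control of zero cost with the growth condition on $\Lambda$ is the idea behind the bootstrap of \cite{KS}; it survives here as one line in the proof of \eqref{eq:intro}. Localizing by a convex combination with a containment function is also taken from \cite{KS}; compare \cite{Is87}. Inf-convolution is classical \cite{LL86}, as is its use for convex Hamiltonians \cite{BJ90}. Mitake and Tran \cite{MT17} remove bounded, pointwise vanishing regularization errors by integrating them against measures. Our averaging is a dual form of that step, in the spirit of \cite{FV89}. Penalizations adapted to the Hamiltonian appear in \cite{CIL87,BCS25}. Ours is a piecewise linear version of the logarithmic profile familiar from \cite{CDL08}.

Section~\ref{sec:results} states the theorem and its assumptions, and Section~\ref{sec:comparison} proves it. Appendix~\ref{app:regularity} contains the continuity of $\cH$, and Appendix~\ref{app:example} the details of example \eqref{eq:example}.

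\section{Main result}\label{sec:results}

We fix the notion of solution in Section~\ref{sec:prelim}, state the theorem in Section~\ref{sec:theorem}, and list its hypotheses in Section~\ref{sec:assumptions}.

\subsection{Preliminaries}\label{sec:prelim}

The control space $\Theta$ is Polish. The set $E\subseteq\bR^d$ is Polish and lies in the closure of its interior. A function on $E$ or $E^2$ is called $C^1$, or smooth, if near each point it is the restriction of such a function on an open set. The space $C_{cc}^\infty(E)$ consists of the smooth functions that are constant outside a compact subset of $E$. For $f\in C_{cc}^\infty(E)$ we put $\bfH f(x)=\cH(x,\nabla f(x))$. We write $a\wedge b=\min\{a,b\}$.

\begin{definition}[Viscosity solutions]\label{def:viscosity}
A \emph{subsolution} of $f-\lambda\bfH f=h$ is an upper semi-continuous function $u:E\to\bR$, bounded from above, such that each $f\in C_{cc}^\infty(E)$ admits points $x_n\in E$ with
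\[
(u-f)(x_n)\to\sup_E(u-f),\qquad \limsup_n\,(u-\lambda\bfH f-h)(x_n)\le0.
\]
A \emph{supersolution} is a lower semi-continuous function $v:E\to\bR$, bounded from below, such that each $f\in C_{cc}^\infty(E)$ admits points $x_n\in E$ with
\[
(v-f)(x_n)\to\inf_E(v-f),\qquad \liminf_n\,(v-\lambda\bfH f-h)(x_n)\ge0.
\]
\end{definition}

\subsection{Main result: comparison}\label{sec:theorem}

\begin{theorem}[Comparison principle, {\cite[Theorem 2.6]{KS}}]\label{thm:main}
Let $\cH$ be given by \eqref{eq:H}, with $\Lambda$ and $\cI$ as in Assumptions~\ref{ass:L} and~\ref{ass:I}.
\begin{enumerate}[(a)]
\item The function $\bfH f$ is continuous for every $f\in C_{cc}^\infty(E)$.
\item Let $\lambda>0$ and $h\in C_b(E)$. If $u$ is a subsolution and $v$ is a supersolution of $f-\lambda\bfH f=h$, then $u\le v$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $u$ and $v$ belong to right-hand sides $h_1$ and $h_2$, then $v+\sup(h_1-h_2)$ is a supersolution for $h_1$. So the theorem also gives $\sup(u-v)\le\sup(h_1-h_2)$.
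\end{remark}

\subsection{Assumptions}\label{sec:assumptions}

Let $\Psi_1,\Psi_2\in C^1(E^2)$ be non-negative functions such that $\Psi_1+\Psi_2$ vanishes exactly on the diagonal. We call them a \emph{pair of penalization functions}. For $\alpha=(\alpha_1,\alpha_2)$ in $(0,\infty)^2$ we write
\[
p_\alpha=\sum_{i=1}^2\alpha_i\nabla_x\Psi_i(x,y),\qquad
q_\alpha=-\sum_{i=1}^2\alpha_i\nabla_y\Psi_i(x,y),
\]
where $(x,y)$ is the pair of points under consideration.

\begin{definition}[Continuity estimate]\label{def:CE}
Let $\alpha_2$ run through a sequence tending to infinity and, for each $\alpha_2$, let $\alpha_1$ do the same. A collection $(x_\alpha,y_\alpha,\theta_\alpha)$ is \emph{fundamental} if:
\begin{enumerate}[label=(C\arabic*)]
\item It lies in a compact subset of $E^2\times\Theta$.
\item For fixed $\alpha_2$ and $\alpha_1\to\infty$, the pair $(x_\alpha,y_\alpha)$ has a limit $(x_{\alpha_2},y_{\alpha_2})$ and $\alpha_1\Psi_1(x_\alpha,y_\alpha)\to0$. As $\alpha_2\to\infty$, these limits converge and $\alpha_2\Psi_2(x_{\alpha_2},y_{\alpha_2})\to0$.
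\item $\sup_\alpha\Lambda(y_\alpha,q_\alpha,\theta_\alpha)<\infty$ and $\inf_\alpha\Lambda(x_\alpha,p_\alpha,\theta_\alpha)>-\infty$.
\end{enumerate}
The \emph{continuity estimate} holds if every fundamental collection satisfies
\begin{equation}\label{eq:CE}
\liminf_{\alpha_2\to\infty}\liminf_{\alpha_1\to\infty}
\left[\Lambda(x_\alpha,p_\alpha,\theta_\alpha)-\Lambda(y_\alpha,q_\alpha,\theta_\alpha)\right]\le0.
\end{equation}
\end{definition}

\begin{remark}
Both forms of the estimate admitted in \cite{KS} imply this one. The form with two functions, \cite[Definition C.2]{KS}, originates in \cite{Kr17}. We have dropped its inactive index $\varepsilon$, corrected evident misprints in its arguments, and asked for limits instead of limit points, which can only weaken the hypothesis. If the form with one function $\Psi$ holds \cite[Definition 2.11]{KS}, take $(\Psi_1,\Psi_2)=(\Psi,0)$. The inner limit inferior in \eqref{eq:CE} is then non-positive for each $\alpha_2$.
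\end{remark}

The following are Assumptions 2.14 and 2.15 of \cite{KS}.

\begin{assumption}\label{ass:L}
The function $\Lambda:E\times\bR^d\times\Theta\to\bR$ has these properties.
\begin{enumerate}[label=($\Lambda$\arabic*)]
\item\label{L1} It is continuous.
\item\label{L2} It is convex in $p$ and vanishes at $p=0$.
\item\label{L3} There is a \emph{containment function}: a non-negative $\Upsilon\in C^1(E)$ with compact sublevel sets and $\sup_{x,\theta}\Lambda(x,\nabla\Upsilon(x),\theta)<\infty$.
\item\label{L4} Each compact $K\subseteq E$ admits $M,C_1,C_2\ge0$ such that
\[
\Lambda(x,p,\theta_1)\le\max\{M,\,C_1\Lambda(x,p,\theta_2)+C_2\}
\]
whenever $x\in K$, $p\in\bR^d$ and $\theta_1,\theta_2\in\Theta$.
\item\label{L5} The continuity estimate holds for some pair of penalization functions.
\end{enumerate}
\end{assumption}

For $K\subseteq E$ and $M\ge0$, let $\Theta_{K,M}$ be the set of controls with $\cI(x,\theta)\le M$ for \emph{some} $x\in K$. Let $\Omega_{K,M}$ be the set of those with $\cI(x,\theta)\le M$ for \emph{all} $x\in K$.

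\begin{assumption}\label{ass:I}
The function $\cI:E\times\Theta\to[0,\infty]$ has these properties.
\begin{enumerate}[label=($\mathcal{I}$\arabic*)]
\item\label{I1} It is lower semi-continuous.
\item\label{I2} Each $x\in E$ has a control $\theta_x^0$ with $\cI(x,\theta_x^0)=0$.
\item\label{I3} The set $\Theta_{K,M}$ is compact whenever $K$ is compact and $M\ge0$.
\item\label{I4} Given $x\in E$ and $M\ge0$, there are a neighbourhood $U$ of $x$ in $E$ and $M',C_1',C_2'\ge0$ such that
\[
\cI(y_1,\theta)\le\max\{M',\,C_1'\cI(y_2,\theta)+C_2'\}
\]
whenever $y_1,y_2\in U$ and $\theta\in\Theta_{\{x\},M}$.
\item\label{I5} For compact $K$ and $M\ge0$, the functions $\cI(\cdot,\theta)$ with $\theta\in\Omega_{K,M}$ are equicontinuous on $K$.
\end{enumerate}
\end{assumption}

By \ref{L3}, $E$ is locally compact: the set $\{\Upsilon\le\Upsilon(x)+1\}$ is a compact neighbourhood of $x$.

\section{The comparison principle}\label{sec:comparison}

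Assumptions~\ref{ass:L} and~\ref{ass:I} are in force from now on. Fix $\lambda>0$ and $h\in C_b(E)$, and write
\[
F(x,t,p)=\lambda\cH(x,p)+h(x)-t,\qquad F[\varphi](x)=F(x,\varphi(x),\nabla\varphi(x)).
\]
By \ref{L2}, $F$ is convex in $(t,p)$. By \ref{L3} and $\cI\ge0$, we may add a positive constant to $\Upsilon$ so that
\begin{equation}\label{eq:Upsilon}
F[\Upsilon]\le0\quad\text{on }E.
\end{equation}

Section~\ref{sec:lemmas} contains three short lemmas. We prove the key estimate \eqref{eq:intro} in Section~\ref{sec:key} and carry out the averaging in Section~\ref{sec:averaging}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) holds because $\cH$ is continuous, by Proposition~\ref{prop:continuity}. Part (b) is Proposition~\ref{prop:CP}.
\end{proof}

\subsection{Preliminary results}\label{sec:lemmas}

Assumptions \ref{I4} and \ref{I5} enter only through the first lemma. For $B\ge0$ put
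\[
\omega_B(x,y)=\sup_{\theta\in\Theta}\left[(\cI(y,\theta)\wedge B)-\cI(x,\theta)\right].
\]

\begin{lemma}\label{lem:cost}
We have $0\le\omega_B\le B$, and $\lim_{y\to x}\omega_B(x,y)=0$ for each $x\in E$.
\end{lemma}

\begin{proof}
The bounds follow from \ref{I2} and $\cI\ge0$. In particular, only controls in $\Theta_{\{x\},B}$ matter in the supremum. By \ref{I4} with $y_2=x$, there are a compact neighbourhood $K$ of $x$ and a constant $B'$ with $\Theta_{\{x\},B}\subseteq\Omega_{K,B'}$. Now apply \ref{I5}.
\end{proof}

The second lemma is the routine passage from Definition~\ref{def:viscosity} to $C^1$ test functions.

\begin{lemma}\label{lem:test}
Let $\varphi\in C^1(E)$ and $z\in E$.
\begin{enumerate}[(a)]
\item If $u$ is a subsolution and $u-\varphi$ is maximal at $z$, then $F(z,u(z),\nabla\varphi(z))\ge0$.
\item If $v$ is a supersolution and $v-\varphi$ is minimal at $z$, then $F(z,v(z),\nabla\varphi(z))\le0$.
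\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a); reversing signs gives (b). After adding $|x-z|^2$ and a constant to $\varphi$, we have $u-\varphi\le-|x-z|^2$, with equality at $z$. Take a closed ball $D$ around $z$ such that $D\cap E$ is compact and $\varphi$ has a $C^1$ extension to a neighbourhood of $D$. Mollification gives smooth functions $\varphi_n\to\varphi$ in $C^1(D)$. Let $\chi:\bR^d\to[0,1]$ be smooth, supported in the interior of $D$, and equal to $1$ near $z$. Put
\[
f_n=\chi\varphi_n+(1-\chi)(1+\sup u)\in C_{cc}^\infty(E).
\]
These functions and their gradients converge uniformly. The limit $f$ equals $\varphi$ near $z$ and satisfies $u-f\le-(1\wedge|x-z|^2)$, with equality at $z$.

Definition~\ref{def:viscosity} provides points $z_n$ with
\[
(u-f_n)(z_n)\ge\sup(u-f_n)-\tfrac1n,\qquad F(z_n,u(z_n),\nabla f_n(z_n))\ge-\tfrac1n.
\]
The first inequality gives $(u-f)(z_n)\to0$, hence $z_n\to z$ and $u(z_n)\to u(z)$. Since $\cH$ is continuous (Proposition~\ref{prop:continuity}), we can pass to the limit in the second.
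\end{proof}

The third lemma is a version of Mazur's lemma for semi-continuous functions. It follows from the minimax theorem \cite[Theorem 2]{Fa53}, which we use in this form. Let $X$ be a non-empty compact convex subset of a Hausdorff topological vector space and $Y$ a non-empty convex set. If $G:X\times Y\to\bR$ is affine in each variable and upper semi-continuous in the first, then $\inf_Y\max_XG=\max_X\inf_YG$.

\begin{lemma}\label{lem:mazur}
Let $K$ be a non-empty compact metric space. Let $e_n:K\to[0,C]$ be upper semi-continuous functions that tend to $0$ pointwise. Then for every $\delta>0$ some finite convex combination satisfies $\sum_nc_ne_n\le\delta$ on $K$.
\end{lemma}

\begin{proof}
Let $X$ be the set of probability measures on $K$, with the weak topology, and let $Y$ be the convex hull of the $e_n$. For $e\in Y$ the map $\mu\mapsto\int e\,\dd\mu$ is upper semi-continuous. Therefore
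\[
\inf_{e\in Y}\max_Ke=\inf_{e\in Y}\max_{\mu\in X}\int e\,\dd\mu=\max_{\mu\in X}\inf_{e\in Y}\int e\,\dd\mu=0,
\]
where the last equality holds by dominated convergence.
\end{proof}

\subsection{The key estimate}\label{sec:key}

The continuity estimate is useful where $\alpha_i$ is large and $\alpha_i\Psi_i$ is small. We enforce both conditions by minimizing over $\alpha$ as well, charging a small fee each time $\alpha_i$ is halved. The penalization is thus the minimum of a finite family.

\begin{proposition}\label{prop:key}
Let $K\subseteq E$ be compact and $R>0$. There is a constant $B$ such that for every $\eta\in(0,1]$ one can find a finite family $\cF\subseteq C^1(E^2)$ of non-negative functions, one of which vanishes on the diagonal, with the following property. If $x,y\in K$ and $\Phi\in\cF$ satisfy
\begin{equation}\label{eq:active}
\Phi(x,y)=\min_{\Phi'\in\cF}\Phi'(x,y)\le R,
\end{equation}
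then $|x-y|\le\eta$ and, for all $r\in[-R,R]$,
\begin{equation}\label{eq:key}
\cH(y,-\nabla_y\Phi(x,y))\le r\quad\Longrightarrow\quad
\cH(x,\nabla_x\Phi(x,y))\le r+\eta+\omega_B(x,y).
\end{equation}
\end{proposition}

\begin{proof}
With the constants of \ref{L4} for $K$, put $B=R+\max\{M,C_1(R+1)+C_2\}$.

\step{Step 1} We restate \ref{L5} without sequences. There is a positive integer $m_2$ such that every $\alpha_2\ge m_2$ admits a positive integer $m_1$ with this property: if $x,y\in K$ and $\alpha_1$ satisfy
\begin{equation}\label{eq:regime}
\alpha_i\ge m_i,\qquad\alpha_i\Psi_i(x,y)\le2/m_i\qquad(i=1,2),
\end{equation}
then for all $\theta\in\Theta_{K,B}$ and $|s|\le R+B$,
\begin{equation}\label{eq:transfer}
\Lambda(y,q_\alpha,\theta)\le s\quad\Longrightarrow\quad\Lambda(x,p_\alpha,\theta)\le s+\eta.
\end{equation}

Otherwise, for each $m_2$ there is an $\alpha_2\ge m_2$ that has a counterexample $(\alpha_1,x,y,\theta,s)$ for every $m_1$. Pass to subsequences, first in $m_1$ and then in $m_2$, so that the points converge. The resulting collection is fundamental: (C1) holds by \ref{I3}, (C2) by \eqref{eq:regime}, and (C3) because $|s|\le R+B$. All the differences in \eqref{eq:CE} exceed $\eta$, which contradicts \ref{L5}.

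\step{Step 2} We construct $\cF$. By compactness there is an $m_0>R$ such that $|x-y|\le\eta$ whenever $x,y\in K$ and $\Psi_i(x,y)\le2/m_0^2$ for $i=1,2$. The statement of Step~1 remains true when $m_2$ or $m_1$ is increased. So we can fix $m_2\ge m_0$, and then a single $m_1\ge m_0$ that serves the finitely many values $\alpha_2=2^jm_2$, $j=0,\dots,m_2^2$. Let $\cF$ consist of the functions
\[
\Phi_{j_1,j_2}=\sum_{i=1}^2\left[2^{j_i}m_i\Psi_i+\frac{m_i^2-j_i}{m_i}\right],\qquad j_i\in\{0,\dots,m_i^2\}.
\]
The member with $j_1=m_1^2$ and $j_2=m_2^2$ vanishes on the diagonal.

Suppose that $\Phi=\Phi_{j_1,j_2}$ satisfies \eqref{eq:active}, and put $\alpha_i=2^{j_i}m_i$. Then $\nabla_x\Phi=p_\alpha$ and $-\nabla_y\Phi=q_\alpha$. Since $\Phi(x,y)\le R<m_i$, we have $j_i\ge1$. Lowering $j_i$ by one changes the value at $(x,y)$ by
\[
\frac1{m_i}-\frac12\alpha_i\Psi_i(x,y),
\]
and this is non-negative by minimality. Hence \eqref{eq:regime} holds. It yields both \eqref{eq:transfer} and $|x-y|\le\eta$.

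\step{Step 3} We prove \eqref{eq:key}. Let $\cH(y,q_\alpha)\le r$. If $\cI(y,\theta)\le B$, then \eqref{eq:transfer} with $s=r+\cI(y,\theta)$ gives
\[
\Lambda(x,p_\alpha,\theta)\le r+\eta+\cI(y,\theta).
\]
In particular $\Lambda(x,p_\alpha,\theta_y^0)\le R+1$, so \ref{L4} gives $\Lambda(x,p_\alpha,\theta)\le B-R\le r+B$ for every $\theta$. Together, these two bounds say that
\[
\Lambda(x,p_\alpha,\theta)\le r+\eta+(\cI(y,\theta)\wedge B)\qquad\text{for all }\theta\in\Theta.
\]
Subtract $\cI(x,\theta)$ and take the supremum over $\theta$.
\end{proof}

\subsection{The comparison principle}\label{sec:averaging}

\begin{proposition}\label{prop:CP}
If $u$ is a subsolution and $v$ is a supersolution of $f-\lambda\bfH f=h$, then $u\le v$.
\end{proposition}

\begin{proof}
We regularize $v$ in Step~1, estimate the error in Step~2, and average in Step~3.

\step{Step 1} Fix $\varepsilon\in(0,1)$. Choose $N>0$ so large that $u\le N$, $v\ge-N$, $|h|\le N$ and the compact set $K=\{\varepsilon\Upsilon\le2N\}$ is non-empty. Put
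\[
w=(1-\varepsilon)v+\varepsilon\Upsilon.
\]
Then $w\ge-N$ on $E$ and $w>N$ outside $K$. Moreover, for $\varphi\in C^1(E)$,
\begin{equation}\label{eq:w}
w-\varphi\text{ is minimal at }y\quad\Longrightarrow\quad F(y,w(y),\nabla\varphi(y))\le0.
\end{equation}
To see this, apply Lemma~\ref{lem:test}(b) to $(\varphi-\varepsilon\Upsilon)/(1-\varepsilon)$, and use \eqref{eq:Upsilon} and the convexity of $F$.

Let $B$ and $\cF_n$ be given by Proposition~\ref{prop:key} for $K$, $R=2N(1+\lambda^{-1})$ and $\eta=1/n$. Let $\cG_n\subseteq C^1(E)$ consist of the constant $N$ and of the functions
\[
w(y)+\Phi(\cdot,y),\qquad y\in E,\ \Phi\in\cF_n.
\]
Put $w_n(x)=\inf_{g\in\cG_n}g(x)$. One member of $\cF_n$ vanishes on the diagonal, so $-N\le w_n\le w\wedge N$. Only points $y\in K$ matter in the infimum. Hence it is attained, because $w$ is lower semi-continuous, and $w_n$ is continuous, as the infimum of an equicontinuous family. We say that $g\in\cG_n$ \emph{touches at $x$} if $g(x)=w_n(x)$.

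\step{Step 2} For $x\in K$, define the error as the largest positive part
\[
e_n(x)=\sup\left\{F[g](x)^+ : g\in\cG_n\text{ touches at }x\right\}.
\]
We check the hypotheses of Lemma~\ref{lem:mazur}.

The constant contributes nothing, since $\cH(x,0)=0$ gives $F[N]=h-N\le0$. Suppose that $g=w(y)+\Phi(\cdot,y)$ touches at $x$. From $g(x)\le N$ we get $y\in K$, $|w(y)|\le N$ and $\Phi(x,y)\le2N$. Minimality with respect to $\Phi$ gives \eqref{eq:active}. Minimality with respect to $y$ and \eqref{eq:w} give
\[
\cH(y,-\nabla_y\Phi(x,y))\le r:=\frac{w(y)-h(y)}{\lambda}\in[-R,R].
\]
By Proposition~\ref{prop:key} and $g(x)\ge w(y)$, we conclude that
\begin{equation}\label{eq:error}
|x-y|\le\frac1n,\qquad F[g](x)\le h(x)-h(y)+\frac\lambda n+\lambda\,\omega_B(x,y).
\end{equation}
By Lemma~\ref{lem:cost}, the $e_n$ are therefore uniformly bounded and tend to $0$ pointwise.

For each $\Phi\in\cF_n$, the pairs $(x,y)\in K^2$ at which touching occurs are those with $w(y)+\Phi(x,y)\le w_n(x)$. They form a compact set. On this set $F[g](x)=F(x,w_n(x),\nabla_x\Phi(x,y))$ is continuous in $(x,y)$. For $t>0$, the set $\{e_n\ge t\}$ is thus a finite union of projections of compact sets. So $e_n$ is upper semi-continuous.

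\step{Step 3} Let $\delta>0$, take weights $c_n$ from Lemma~\ref{lem:mazur}, and put
\[
f=(1-\varepsilon)\sum_nc_nw_n+\varepsilon\Upsilon.
\]
We claim that $u\le f+\delta$. Outside $K$ we have $f>N\ge u$. So if $\sup(u-f)$ is positive, it is attained at some $x\in K$. Choose $g_n\in\cG_n$ touching at $x$, and put
\[
\varphi=(1-\varepsilon)\sum_nc_ng_n+\varepsilon\Upsilon\in C^1(E).
\]
Then $\varphi\ge f$, with equality at $x$, so $u-\varphi$ is maximal at $x$. Lemma~\ref{lem:test}(a), the convexity of $F$ and \eqref{eq:Upsilon} give
\[
(u-f)(x)=(u-\varphi)(x)\le F[\varphi](x)\le(1-\varepsilon)\sum_nc_ne_n(x)\le\delta.
\]
This proves the claim. Since $w_n\le w$, it follows that
\[
u\le(1-\varepsilon)^2v+\varepsilon(2-\varepsilon)\Upsilon+\delta\quad\text{on }E.
\]
Let $\delta$ and $\varepsilon$ tend to zero.
\end{proof}

\begin{remark}\label{rem:uniform}
Suppose that the convergence in Lemma~\ref{lem:cost} is uniform for $x$ in compact sets. Then \eqref{eq:error} shows that $e_n\to0$ uniformly. In that case a single $w_n$ suffices in Step~3, and neither Lemma~\ref{lem:mazur} nor the semi-continuity of $e_n$ is needed.
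\end{remark}

\appendix

\section{Regularity of the Hamiltonian}\label{app:regularity}

Of the results above, the following proof uses only Lemma~\ref{lem:cost}.

\begin{proposition}\label{prop:continuity}
The Hamiltonian $\cH$ is finite and continuous, and $\cH(x,0)=0$.
\end{proposition}

\begin{proof}
The identity follows from \ref{L2} and \ref{I2}. Let $K\subseteq E$ and $P\subseteq\bR^d$ be compact. There is a constant $C\ge0$ such that for all $(x,p)\in K\times P$ and $\theta\in\Theta$,
\[
\Lambda(x,p,\theta)\le C,\qquad\Lambda(x,p,\theta_x^0)\ge-C.
\]
The first bound follows from \ref{L1} and \ref{L4} with a fixed $\theta_2$, and the second from \ref{L1} and \ref{I3}. On $K\times P$ we thus have $|\cH|\le C$, and the supremum in \eqref{eq:H} may be restricted to the compact set $\Theta_{K,2C}$. By \ref{L1} and \ref{I1}, the function $\Lambda-\cI$ is jointly upper semi-continuous. Its maximum over a fixed compact set of controls is then upper semi-continuous as well.

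If $\cI(x,\theta)<\infty$, Lemma~\ref{lem:cost} with $B>\cI(x,\theta)$ gives $\limsup_{y\to x}\cI(y,\theta)\le\cI(x,\theta)$. This inequality is trivial if $\cI(x,\theta)=\infty$. Hence $\Lambda-\cI$ is lower semi-continuous in $(x,p)$ for each $\theta$, and so is the supremum $\cH$.
\end{proof}

\section{Failure of the continuity estimate for the full Hamiltonian}\label{app:example}

We verify the claims about example \eqref{eq:example}. They are not used in the proof of Theorem~\ref{thm:main}. Let $\Psi(x,y)=\frac12(x-y)^2$.

\begin{lemma}
The functions in \eqref{eq:example} satisfy Assumptions~\ref{ass:L} and~\ref{ass:I}, with the single penalization function $\Psi$. There are $x_n,y_n\in E$ and $\alpha_n\to\infty$ such that, with $p_n=\alpha_n(x_n-y_n)$,
\[
\alpha_n\Psi(x_n,y_n)\to0,\qquad\cH(x_n,p_n)=2,\qquad0\le\cH(y_n,p_n)\le1.
\]
\end{lemma}

\begin{proof}
Conditions \ref{L1}--\ref{L4} hold with $\Upsilon=0$, $C_1=2$ and $M=C_2=0$. For $p=\alpha(x-y)$ we have $|\Lambda(x,p,\theta)-\Lambda(y,p,\theta)|\le4\alpha\Psi(x,y)$, which gives \ref{L5}.

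Conditions \ref{I1} and \ref{I2} are clear. Every subset of $\Theta$ that contains $0$ is compact, which gives \ref{I3}. For fixed $x$ we have $\cI(x,4^{-n})\to\infty$, so $\Theta_{\{x\},M}$ is finite. As each $\cI(\cdot,\theta)$ is bounded and Lipschitz, \ref{I4} and \ref{I5} follow.

Take $x_n=4^{-n}$, $y_n=4^{-n}-8^{-n}$ and $\alpha_n=32^n$. Then $p_n=4^n$ and $\alpha_n\Psi(x_n,y_n)=2^{-n-1}$. At both points, $\Lambda(\cdot,p_n,\theta)\le2$ for every $\theta$. The control $\theta_n=x_n$ gives $\cH(x_n,p_n)=2$. At $y_n$, this control costs $\cI(y_n,\theta_n)=2^n$. Any other non-zero control satisfies $|y_n-\theta|\ge\frac34\theta$, and so costs at least $3$. Therefore $\cH(y_n,p_n)=\Lambda(y_n,p_n,0)=1-2^{-n}$.
\end{proof}

Here $\cI(x_n,\theta_n)=0$ while $\cI(y_n,\theta_n)\to\infty$. So \ref{I4} does not turn a bound on the first quantity into a bound on the second, which is how it is used in Step~4 of the proof of \cite[Proposition 3.4]{KS}. It applies only to controls whose cost is bounded at the limit point. The same sequence violates the continuity estimate for $\Lambda-\cI$ that is assumed in \cite{DCK23}. By Theorem~\ref{thm:main}, the comparison principle holds nevertheless.

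\end{document}
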